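\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\mad}{\operatorname{mad}}
\newcommand{\eps}{\varepsilon}

\title{On DP-coloring of sparse graphs and multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernshteyn, Kostochka, and Pron characterized the multigraphs that are DP-colorable whenever
every list is as long as the degree of its vertex. We show that, on average, the lists can be
shorter by almost one color: there is an absolute constant $C$ such that every $q$-colorable
graph of maximum average degree less than $q+1-C/q$ is DP-$q$-colorable. A similar statement holds
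for multigraphs and unequal lists. It follows that large DP-$k$-critical and list-$k$-critical
graphs have average degree at least $k-O(1/k)$. The order of the error term is optimal. The best
previous bound for large $k$ was $k-1+1/24$, due to Bradshaw. For large $q$, we also obtain the
sharp maximum average degree form of Brooks' theorem for DP-coloring.
\end{abstract}

\section{Introduction}

Throughout, graphs are simple, while multigraphs may have parallel edges but no loops. In a
multigraph $G$, we write $e(u,v)$ for the number of edges between $u$ and $v$, $e(v,A)$ for the
number of edges from a vertex $v$ to a set $A$, and $e(A,B)$ for the number of edges between
disjoint sets $A$ and $B$. The degree, neighborhood, and closed neighborhood of $v$ are
$\deg(v)$, $N(v)$, and $N[v]$. The largest average degree of a subgraph of $G$ is $\mad(G)$.
Multiplying each edge of $G$ by $t$ gives the multigraph $G^t$.

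DP-coloring, or correspondence coloring, is a generalization of list coloring due to
Dvo\v r\'ak and Postle~\cite{DP}; the definitions are recalled in Section~2. The chromatic,
list chromatic, and DP-chromatic numbers satisfy $\chi\leq\chi_\ell\leq\chi_{DP}$.
Borodin~\cite{Bor} and Erd\H os, Rubin, and Taylor~\cite{ERT} determined which graphs can always
be colored from lists as long as the degrees. Bernshteyn, Kostochka, and Pron did the same for
DP-coloring of multigraphs, and Kim and Ozeki~\cite{KO} then described the uncolorable covers.

\begin{theo}[\cite{BKP}]\label{BKP}
A connected multigraph fails to be DP-degree-colorable exactly when all its blocks have the form
$K_n^t$ or $C_n^t$.
\end{theo}

The main use of such theorems is to bound the density of critical graphs. A graph $G$ is
\emph{$k$-critical} if $\chi(G)=k$ and all its proper subgraphs have smaller chromatic number.
Using $\chi_\ell$ or $\chi_{DP}$ instead gives \emph{list-$k$-critical} and
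\emph{DP-$k$-critical} graphs. For these three classes, let $d(k)$, $d_\ell(k)$, and $d_{DP}(k)$
be the lower limit, as $n\to\infty$, of the least average degree of an $n$-vertex member.
Gallai~\cite{Ga} proved $d(k)\geq k-1+\frac{k-3}{k^2-3}$ for $k\geq4$, and in~\cite{BKP} the
same bound on $d_{DP}(k)$ is derived from Theorem~\ref{BKP}. For ordinary coloring the exact
value is $d(k)=k-\frac{2}{k-1}$, by the following theorem of Kostochka and Yancey.

\begin{theo}[\cite{KY}]\label{KY}
If $k\geq4$ and $G$ is an $n$-vertex $k$-critical graph, then
\[
2|E(G)|\geq\left(k-\frac{2}{k-1}\right)n-\frac{k(k-3)}{k-1}.
\]
\end{theo}

Much less has been known about the other two functions. The bounds on $d_\ell(k)$ of Kostochka
and Stiebitz~\cite{KS}, Kierstead and Rabern~\cite{KR}, Cranston and Rabern~\cite{CR}, and
Rabern~\cite{Ra} all have the form $k-1+\Theta(1/k)$. So does the bound of Bradshaw, Choi,
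Kostochka, and Xu~\cite{BCKX1}, which also applies to $d_{DP}(k)$. The same authors~\cite{BCKX2}
found that $d_{DP}(4)=3+\frac15$. The first gain over $k-1$ that does not vanish with $k$ is a
recent result of Bradshaw.

\begin{theo}[\cite{Br}]\label{Br}
Both $d_\ell(k)$ and $d_{DP}(k)$ are at least $k-1+\frac1{28}$ for $k\geq4$, and at least
$k-1+\frac1{24}$ for $k\geq352$.
\end{theo}

Bradshaw suggested that $d_\ell(k)-(k-1)$ and $d_{DP}(k)-(k-1)$ both tend to $1$, and noted that
his method is unlikely to pass $\frac14$ without new ideas.

In this paper we prove a quantitative extension of Theorem~\ref{BKP} to lists shorter than the
degrees. It confirms Bradshaw's suggestion and gives the rate of convergence:
\[
d_\ell(k)=k-\Theta(1/k)\qquad\text{and}\qquad d_{DP}(k)=k-\Theta(1/k).
\]
We also show that Theorem~\ref{KY} fails for DP-critical graphs for every $k\geq4$. We do not
determine the coefficient of $1/k$. Our constant is very large, so the earlier bounds remain the
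best ones for moderate $k$.

Section~2 contains the definitions, two families of examples, and the main result, which is
proved in Section~3. Its consequences for critical graphs are derived in Section~4. The second
family of examples is constructed in the appendix.

\section{Definitions and the main result}

\begin{defn}[\cite{DP,BKP}]
A \emph{cover} $(L,H)$ of a multigraph $G$ consists of a graph $H$ and a partition of $V(H)$ into
(possibly empty) cliques $L(v)$, $v\in V(G)$, such that for $u\neq v$ the edges between $L(u)$
and $L(v)$ form a union of $e(u,v)$ matchings. The sets $L(v)$ are \emph{lists} and their
elements are \emph{colors}. An \emph{$(L,H)$-coloring} is an independent set of $H$ meeting every
list. We call $G$ \emph{DP-$q$-colorable} if it has an $(L,H)$-coloring whenever all lists have
size at least $q$, and \emph{DP-degree-colorable} if it has one whenever $|L(v)|\geq\deg(v)$ for
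all $v$. The least $q$ for which $G$ is DP-$q$-colorable is $\chi_{DP}(G)$.
\end{defn}

\begin{defn}
A multigraph $G$ is \emph{$(L,H)$-critical} if it has no $(L,H)$-coloring, but every proper
induced submultigraph is colorable from the restriction of $(L,H)$.
\end{defn}

In an $(L,H)$-critical multigraph, $\deg(v)\geq|L(v)|$ for every $v$, since otherwise a coloring
of $G-v$ extends to $v$. Theorem~\ref{BKP} describes the multigraphs for which the sum
$\sum_v(\deg(v)-|L(v)|)$ can be zero. We ask how large this sum must be in general. The next two
lemmas show that it can be somewhat less than $|V(G)|$. The first is the classical example of
Haj\'os.

\begin{lemma}\label{hajos}
For $k\geq4$, we have $d_\ell(k)\leq k-\frac{2}{k-1}$.
\end{lemma}
\begin{proof}
Let $q=k-1$. Take disjoint copies $Q_1,\dots,Q_m$ of $K_q$ and a matching with one edge between
$Q_i$ and $Q_{i+1}$ for each $i<m$. Join a new vertex $z$ to every vertex missed by the matching,
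and call the resulting graph $F_m$. In a $q$-coloring, the color of $z$ would appear in each
$Q_i$ on an end of a matching edge. This is impossible, as there are only $m-1$ such edges.

All vertices other than $z$ have degree $q$ and induce a connected graph. Hence $F_m$ is
$q$-degenerate and its proper subgraphs are $(q-1)$-degenerate, so $F_m$ is list-$k$-critical.
It has $mq+1$ vertices and $\deg(z)=m(q-2)+2$, so its average degree tends to $q+1-2/q$.
\end{proof}

\begin{lemma}\label{sparser}
For $k\geq4$, we have $d_{DP}(k)\leq k-1+\frac{(k-3)^2}{k^2-4k+5}<k-\frac{2}{k-1}$.
\end{lemma}

For $k=4$, this is the value obtained in~\cite{BCKX2}. Our main result says that for
$q$-colorable graphs the loss in these examples has the right order of magnitude.

\begin{theo}\label{main}
Let $C=10^{19}$ and let $q$ be a positive integer. Suppose that $G$ is an $n$-vertex
$(L,H)$-critical multigraph with $\chi(G)\leq q$ and $|L(v)|\leq q$ for all $v$. Let
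$Z\subseteq V(G)$ contain every vertex with $|L(v)|<q$ and an end of every multiple edge. Then
\[
\sum_{v\in V(G)}\bigl(\deg(v)-|L(v)|\bigr)\geq\left(1-\frac Cq\right)n-C|Z|.
\]
In particular, every graph $G$ with $\chi(G)\leq q$ and $\mad(G)<q+1-C/q$ is DP-$q$-colorable.
\end{theo}

The graph $K_{q+1}$ shows that the condition $\chi(G)\leq q$ cannot be dropped, and the
multigraphs $C_n^t$ with $q=2t$ show that a term involving $Z$ is needed. Combined with results
on ordinary coloring, Theorem~\ref{main} has the following consequences, with the same $C$.

\begin{corl}\label{critical}
If $k\geq4$ and $G$ is an $n$-vertex DP-$k$-critical or list-$k$-critical graph, then
\[
2|E(G)|\geq\left(k-\frac{C}{k-1}\right)n-k.
\]
Hence both $d_\ell(k)$ and $d_{DP}(k)$ lie between $k-\frac{C}{k-1}$ and $k-\frac{2}{k-1}$.
\end{corl}

\begin{corl}\label{brooks}
Let $q\geq2C$. If a graph $G$ contains no $K_{q+1}$ and $\mad(G)<q+\frac{q-2}{2q+1}$, then $G$ is
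DP-$q$-colorable. The bound on $\mad(G)$ is best possible.
\end{corl}

In~\cite{Br}, the conclusion of Corollary~\ref{brooks} is proved for $q\geq351$ under the
assumption $\mad(G)\leq q+\frac1{24}$.

\section{Proof of Theorem~\ref{main}}

We use the potential method of Kostochka and Yancey~\cite{KY}. As in~\cite{BCKX1,Br}, the
induction runs over multigraphs with unequal lists. We also carry an ordinary $q$-coloring
through the induction, so that no reduction can create an exceptional graph such as $K_{q+1}$.

Given a partial coloring $I$, a color of an uncolored vertex is \emph{available} if it has no
neighbor in $I$. A color \emph{kills} its neighbors in $H$. Suppose that $I$ colors no vertex of a
set $K$ but colors all neighbors of $K$ outside $K$. If $I$ does not extend to $K$, we say that it
\emph{blocks} $K$.

\begin{lemma}[\cite{BKP}]\label{greedy}
A connected multigraph is $(L,H)$-colorable if $|L(v)|\geq\deg(v)$ for all $v$ and the inequality
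is strict for some $v$.
\end{lemma}

\begin{lemma}[cf.~\cite{KO}]\label{block}
Suppose that $K$ induces a simple complete graph on $s$ vertices, $|L(u)|=\deg(u)$ for all
$u\in K$, and $I$ blocks $K$. Then each $u\in K$ has exactly $s-1$ available colors. For distinct
$u,u'\in K$, the available colors of $u$ are precisely the neighbors in $L(u)$ of the available
colors of $u'$.
\end{lemma}
\begin{proof}
Each vertex of $K$ has at least $s-1$ available colors, and Lemma~\ref{greedy} gives equality. If
an available color of $u'$ killed no available color of $u$, we could use it and apply
Lemma~\ref{greedy} to $K\setminus\{u'\}$. The claim follows, since the edges between $L(u)$ and
$L(u')$ form a matching.
\end{proof}

For $q<C$, Theorem~\ref{main} is trivial. So fix $q\geq C$ and put
\[
b=10^5,\qquad T=12b,\qquad\gamma=1-C/q\in[0,1).
\]
An \emph{instance} consists of a multigraph $G$ with $\chi(G)\leq q$, a cover $(L,H)$ with all
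lists of size at most $q$, and a function $g\colon V(G)\to\{0,1,\dots,b\}\cup\{2T\}$ such that
\begin{enumerate}[(i)]
\item $g(v)\geq\min\{b,\,q-|L(v)|\}$ for every vertex $v$;
\item every multiple edge has a \emph{marked} end, that is, an end $v$ with $g(v)=2T$.
\end{enumerate}
The instance is \emph{critical} if $G$ is $(L,H)$-critical. Write $V=V(G)$. For $v\in V$ and
$R\subseteq V$, define
\begin{gather*}
\eps(v)=\deg(v)-|L(v)|,\qquad\sigma(v)=\eps(v)+g(v),\qquad\ch(v)=\sigma(v)-\gamma,\\
\Phi(R)=2|E(G[R])|-\sum_{v\in R}\bigl(|L(v)|-g(v)+\gamma\bigr).
\end{gather*}
We call $\ch(v)$ the \emph{charge} of $v$, and put $\ch(R)=\sum_{v\in R}\ch(v)$. Then
\begin{equation}\label{id}
\Phi(R)=\ch(R)-e(R,V\setminus R),\qquad
\Phi(V)=\Phi(R)+\ch(V\setminus R)+e(R,V\setminus R).
\end{equation}

\begin{prop}\label{strong}
In every critical instance in which $g$ is not identically $b$, we have $\Phi(V)\geq T$.
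\end{prop}

Two vertices $u,u'$ are \emph{twins} if $e(u,u')=1$, $|L(u)|=|L(u')|$, $g(u)=g(u')$, and
$e(u,z)=e(u',z)$ for all other vertices $z$. Being equal or twins is an equivalence relation.

Suppose that Proposition~\ref{strong} is false. Choose a counterexample that, in this order of
priority, minimizes $n=|V|$, minimizes $\Phi(V)$, minimizes $\sum_v g(v)$, and maximizes the number
of pairs of twins. The choice is possible because $\Phi(V)+\gamma n$ is a nonnegative integer.
Lemmas~\ref{gap}--\ref{half} concern this counterexample.

Call $v$ \emph{low} if $\sigma(v)=0$, \emph{middle} if $0<\sigma(v)<b$, and \emph{heavy} if
$\sigma(v)\geq b$. Low and middle vertices are \emph{light}. A low vertex has
$\deg(v)=|L(v)|=q$. A light vertex has $q-b<\deg(v)<q+b$, and no multiple edge joins two light
vertices. Let $\Omega$ be the sum of $\sigma(v)$ over the heavy vertices; there are at most
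$\Omega/b$ heavy vertices. Our aim is to show that the number of low vertices is at most
$\Omega/5+O(n/q)$.

We start with a version of the gap lemmas of~\cite{KY,BCKX1}. For $S\subseteq V$, let $\tau(S)=T$
if $S$ contains a marked vertex, and $\tau(S)=\min\{T,2|S|\}$ otherwise. This function is
subadditive.

\begin{lemma}\label{gap}
If $R\subseteq V$ is nonempty and $S=V\setminus R$, then
\[
\ch(S)+\sum_{v\in S}\min\{b,e(v,R)\}\geq\tau(S).
\]
Consequently, $\Phi(V)\geq\Phi(R)+\tau(S)$, and in particular $\Phi(R)<T$.
\end{lemma}
\begin{proof}
We use induction on $|S|$, the case $S=\emptyset$ being trivial. Color $G[R]$, and let $W$ be a
minimal subset of $S$ to which this coloring does not extend. Give each $v\in W$ its available
colors as a list. Put $g'(v)=2T$ if $v$ is marked, and $g'(v)=\min\{b,g(v)+e(v,R)\}$ otherwise.
This makes $G[W]$ a critical instance with fewer than $n$ vertices. If $g'$ is not identically
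$b$, then its total charge is at least $T$. Otherwise no vertex of $W$ is marked and each has
charge at least $b-1\geq2$. In both cases the total charge is at least $\tau(W)$.

Let $S'=S\setminus W$. The new charge of $v\in W$ is at most
$\ch(v)+\min\{b,e(v,R)\}-e(v,S')$, so
\[
\ch(W)+\sum_{v\in W}\min\{b,e(v,R)\}-e(W,S')\geq\tau(W).
\]
The induction hypothesis for $R\cup W$ implies
\[
\ch(S')+\sum_{v\in S'}\min\{b,e(v,R)\}+e(W,S')\geq\tau(S').
\]
Adding these proves the first claim. The second follows from~\eqref{id}.
\end{proof}

\begin{lemma}\label{local}
Let $K$ be a clique of $s$ low vertices, and let $y,z\notin K$ be distinct vertices.
\begin{enumerate}[\rm(a)]
\item If $y$ has no multiple edge to $K$ and is not adjacent to all of $K$, then
$e(y,K)\leq\eps(y)+1$.
\item If $y$ and $z$ are nonadjacent and each is joined to every vertex of $K$ by a single edge,
then $\eps(y)+\eps(z)\geq s-1$.
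\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume that $y$ has a neighbor $u\in K$. Let $u'\in K$ be nonadjacent to $y$. Color
$G-K-y$. Then $u$ has at least $s$ available colors, and $y$ has at least $e(y,K)-\eps(y)$. Using
any available color of $y$ blocks $K$. By Lemma~\ref{block}, the $s-1$ colors then left at $u$ are
determined by those at $u'$, and so do not depend on the choice at $y$. Hence all available colors
of $y$ kill the same color of $u$, and there is at most one of them.

(b) Suppose that $\eps(y)+\eps(z)\leq s-2$. Color $G-K-y-z$, and fix $u\in K$. The vertices $y$,
$z$, $u$ have at least $s-\eps(y)$, $s-\eps(z)$, $s+1$ available colors, respectively. Every choice
of available colors for $y$ and $z$ blocks $K$. Thus $u$ has exactly $s+1$ available colors, and
every such choice kills two different ones. It follows that
$(s-\eps(y))+(s-\eps(z))\leq s+1$, a contradiction.
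\end{proof}

Fix a proper $q$-coloring $\varphi$ of $G$. The \emph{cluster} $K_u$ of a low vertex $u$ consists
of $u$ and its twins; it is a clique of low vertices. Put $N_u=N(u)\setminus K_u$. If $|K_u|=s$,
then $s\leq q$ and $u$ sends $r=q-s+1$ edges to $N_u$, while $\varphi$ uses at most $r-1$ colors on
$N_u$. So two of these edges end at vertices of the same color. Fix two such edges, and let $Y_u$
be the set of their ends in $N_u$. Thus $|Y_u|\in\{1,2\}$.

Replacing a neighbor of a cluster by a new twin, as in the next proof, is an idea from~\cite{KY}.

\begin{lemma}\label{twin}
Let $u$ be low, and let $v\in N_u\setminus Y_u$ satisfy $e(u,v)=1$ and $\eps(v)<|K_u|$. If $v$ is
low, assume also that $|K_v|\leq|K_u|$. Then
\begin{enumerate}[\rm(a)]
\item $e(v,N[u])<q-100$;
\item if $v$ is light, there is a set $R\supseteq N[u]$ such that $j=e(v,V\setminus R)$ satisfies
$j>T/2$ and $\Phi(R)\geq T-2j$.
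\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $v$ is light or $e(v,N[u])\geq q-100$. Let $s=|K_u|$ and $r=q-s+1$. Form $G'$
by deleting $v$ and adding a twin $u'$ of $u$, with $g(u')=0$. All vertices of
$K'=K_u\cup\{u'\}$ have degree $q$ in $G'$. Give each of them a copy of $L(u)$ as its list. Between
two vertices of $K'$, match the copies of the same color. Outside $K'$, join each copy of a color
to the neighbors of that color in $H$. Since $v\notin Y_u$, the coloring $\varphi$ uses at most
$r-2$ colors on $N_u\setminus\{v\}$, which leaves $s+1$ colors for $K'$. Thus $\chi(G')\leq q$,
and we have an instance. Denote its potential by $\Phi'$.

A coloring of $G'$ from this cover would give a coloring of $G-K_u-v$ in which $u$ has at least
$s+1$ available colors. Since $\eps(v)<s$, we could then color $v$, leaving at least $s$ colors at
$u$, and finish by Lemma~\ref{block}. So $G'$ is not colorable. Let $W$ be a minimal uncolorable
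set of its vertices. As $G$ is critical, $W$ meets $K'$. A vertex of $K'\cap W$ has at least $q$
edges to $W$, so $W\supseteq K'\cup(N_u\setminus\{v\})$.

We claim that $\Phi'(W)\geq T$. If $|W|<n$, this follows from the choice of $G$. Otherwise
$W=V(G')$, and
\[
\Phi'(W)-\Phi(V)=q-\deg(v)-\sigma(v).
\]
If $g(v)\geq b$, then $v$ is heavy, so $\deg(v)\geq q-100$ and this difference is negative. If
$g(v)<b$, then $\deg(v)\geq|L(v)|\geq q-g(v)$ and the difference is nonpositive. Suppose it is
zero. If $g(v)>0$, then the sum of $g$ has decreased. If $g(v)=0$, then $v$ is low. In that case
$|K_v|-1$ pairs of twins are lost and at least $|K_u|$ are gained. In every case, the choice of
$G$ implies that $G'$ is not a counterexample, which proves the claim.

Let $R=(W\setminus\{u'\})\cup\{v\}$, $a=e(v,R)$, and $j=\deg(v)-a$. Then $R\supseteq N[u]$ and
\begin{equation}\label{swap}
\Phi(R)=\Phi'(W)+2a-q-|L(v)|+g(v)\geq T+2a-q-|L(v)|+g(v).
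\end{equation}
If $e(v,N[u])\geq q-100$, then~\eqref{swap} gives
\begin{equation}\label{near}
\Phi(R)\geq T-200+g(v),
\end{equation}
so $g(v)<200$ by Lemma~\ref{gap}. Hence $g(v)<b$ under either of our assumptions. Therefore
$q-g(v)\leq|L(v)|\leq\deg(v)$, and~\eqref{swap} yields $\Phi(R)\geq T-2j$.

Since $v$ is unmarked, $V\setminus R$ contains a marked vertex or at least $j$ vertices. By
Lemma~\ref{gap},
\[
T>\Phi(V)\geq\Phi(R)+\min\{T,2j\}.
\]
This forces $2j>T$, proving (b). It also forces $\Phi(R)<0$, which rules out~\eqref{near} and
proves (a).
\end{proof}

\begin{lemma}\label{large}
At most $\Omega/25$ low vertices lie in clusters of size at least $0.9q$.
\end{lemma}
\begin{proof}
A vertex $z$ with $\eps(z)\geq q/3$ is heavy and has degree at most $4\sigma(z)$. So it suffices to
show that a low vertex $u$ with $s=|K_u|\geq0.9q$ sends more than $100$ edges to such vertices.
Suppose it does not. Let $r=q-s+1$ and $X=\{z\in N_u:\eps(z)<q/3\}$. The vertices of $X$ have
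degree less than $2s$, so they are joined to $K_u$ by single edges. Hence $|X|\geq r-100$, and $X$
is a clique by Lemma~\ref{local}(b).

If $r\geq103$, choose $v\in X\setminus Y_u$. If $v$ is low, then $K_v\subseteq N_u$, so
$|K_v|\leq r<s$. Thus Lemma~\ref{twin} applies to $v$. But
$e(v,N[u])\geq s+|X|-1\geq q-100$, a contradiction. Therefore $r\leq102$.

Adding one vertex to a set lowers its potential by at most $q+\gamma$. Adding $K_u$ to a set that
contains $N_u$ and avoids $K_u$ raises its potential by $s(s-1)+2sr-s(q+\gamma)=s(r-\gamma)$.
Moreover,
\begin{equation}\label{gain}
s(r-\gamma)-(r-1)(q+\gamma)=C-r(r-1)\geq2T.
\end{equation}
If $|N_u|\leq r-1$, this gives $\Phi(K_u\cup N_u)\geq2T$, contrary to Lemma~\ref{gap}. So all edges
at $u$ are single, and $Y_u=\{y,z\}$ with $y\neq z$ and $\varphi(y)=\varphi(z)$.

Form $G^*$ from $G-K_u$ by identifying $y$ and $z$ into a marked vertex $y^*$, keeping all edges.
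Then $\chi(G^*)\leq q$. Extend the matchings from $L(y)$ and $L(z)$ to $L(u)$ to injections
$\pi_y$ and $\pi_z$ into $L(u)$, and let
\[
L(y^*)=\{(\alpha,\beta)\in L(y)\times L(z):\pi_y(\alpha)=\pi_z(\beta)\}.
\]
Join $(\alpha,\beta)$ to the neighbors of $\alpha$ and of $\beta$ in the other lists. This defines
an instance, and $|L(y^*)|\geq|L(y)|+|L(z)|-q$. A coloring of $G^*$ would give a coloring of
$G-K_u$ in which $y$ and $z$ together kill at most one color of $u$. Such a coloring does not block
$K_u$. Hence $G^*$ has a minimal uncolorable vertex set $W$. As $G$ is critical, $y^*\in W$, and
by the choice of $G$ the potential of $W$ in $G^*$ is at least $T$.

For $R=(W\setminus\{y^*\})\cup N_u\cup K_u$, we obtain from~\eqref{gain} that
\begin{align*}
\Phi(R)&\geq T+\bigl(|L(y^*)|-2T+\gamma\bigr)-\bigl(|L(y)|+|L(z)|+2\gamma\bigr)
-(r-2)(q+\gamma)+s(r-\gamma)\\
&\geq-T+s(r-\gamma)-(r-1)(q+\gamma)\geq T.
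\end{align*}
This contradicts Lemma~\ref{gap}.
\end{proof}

Let $P$ be the set of light vertices $v$ for which there is a set $R_v\ni v$ such that
$j_v=e(v,V\setminus R_v)$ satisfies
\[
T/2<j_v\leq q/20\qquad\text{and}\qquad\Phi(R_v)\geq T-2j_v.
\]
To bound $|P|$, we weight the edges so that each $R_v$ defines a small cut. We then adapt the
argument that Bencz\'ur and Karger~\cite{BK} used to bound the sum of reciprocal edge strengths.

\begin{lemma}\label{cuts}
$|P|\leq64n/q+16\,\Omega/b$.
\end{lemma}
\begin{proof}
Write $\ch^+(v)$ and $\ch^-(v)$ for the positive and negative parts of $\ch(v)$. Build a network
on $V$, a source, a sink, and a new node $v^\circ$ for each $v\in V$. For each $v$, add an arc of
capacity $\ch^+(v)$ from the source to $v$, an arc of capacity $\ch^-(v)$ from $v$ to the sink,
and an arc of capacity $b$ from $v^\circ$ to $v$. For each edge $uv$ of $G$, add arcs of capacity
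$1$ from $u$ to $v^\circ$ and from $v$ to $u^\circ$.

A cut whose source side meets $V$ in $R$ has capacity at least
\[
\ch^+(V)-\ch(R)+\sum_{v\notin R}\min\{b,e(v,R)\}.
\]
This exceeds $\ch^+(V)-T$: for $R=\emptyset$ it is clear, and otherwise it follows from
Lemma~\ref{gap} and $\ch(V)<T$. By the max-flow min-cut theorem, some flow leaves less than $T$ of
the total capacity of the source arcs unused. After cancelling opposite flows, each edge $e$ of
$G$ carries an amount $f(e)\in[0,1]$ in one direction. Along the edges of $G$, each vertex $v$
receives at most $b$ and sends at most $b+\ch^+(v)$. The net flow along the edges leaving any set
$R\subseteq V$ is at least $\ch(R)-T$.

Give each edge the \emph{weight} $w(e)=1-f(e)$. By~\eqref{id}, the edges leaving $R$ have total
weight at most
\[
e(R,V\setminus R)-\ch(R)+T=T-\Phi(R).
\]
For $R=R_v$ this is at most $2j_v$. On the other hand, the sum of $f$ over the edges at a light
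vertex is at most $3b$. So for $v\in P$, the edges from $v$ to $V\setminus R_v$ have total weight
at least $j_v-3b\geq j_v/2$.

Start with the partition $\{V\}$, and process the vertices of $P$ in nondecreasing order of $j_v$.
When $v$ is processed, let $U$ be the part containing it. If $U\not\subseteq R_v$, split $U$ into
$U\cap R_v$ and $U\setminus R_v$, and give each edge $e$ between these sets the label
$\lambda(e)=j_v$. Let $p$ be the final number of parts, so that there are $p-1$ splits. Each split
adds at most $2$ to the sum of $w(e)/\lambda(e)$ over the labeled edges. After $v$ is processed,
every edge from $v$ to $V\setminus R_v$ has a label, and this label is at most $j_v$. So the edges
at $v$ contribute at least $1/2$ to the sum. Each edge has two ends, and therefore $|P|\leq8p$.

Call a final part \emph{small} if it has at most $q/4$ vertices, all of them light. The edges
leaving a small part from any one of its vertices have total weight at least
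$(q-b)-q/4-3b\geq q/2$. Each split labels edges of total weight at most $q/10$. Hence there are at
most $2(pq/10)/(q/2)\leq p/2$ small parts. The number of other parts is at most $4n/q+\Omega/b$.
Thus $p\leq8n/q+2\Omega/b$, and the lemma follows.
\end{proof}

Let $A$ be the set of low vertices. For each component of $G[A]$, color the rest of $G$ and apply
Theorem~\ref{BKP}. This shows that every block of the simple graph $G[A]$ is a complete graph or a
cycle. We partition $A$ into cliques, called \emph{units}, as follows. In each component choose a
root vertex and make it a unit. Go through the blocks moving away from the root. The vertices of a
block that have not yet been used form one unit if the block is complete and there are at least
$3b$ of them. Otherwise each of them forms its own unit.

Every unit has size $1$ or at least $3b$, and is adjacent to at most $3b$ vertices of earlier
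units. Consequently, at most $3bn$ edges join distinct units, and the units can be divided into
$3b+1$ families, each consisting of pairwise nonadjacent units.

A middle vertex $y$ is \emph{linked} to a unit $K$ if $y$ has a neighbor in $K$, and either
$|K|=1$ or $y$ is not adjacent to all of $K$. In that case $e(y,K)\leq b$ by
Lemma~\ref{local}(a). The next lemma plays the role of the kernel argument of~\cite{KY}, which is
not available for DP-coloring. Its proof uses the counting method of Rosenfeld~\cite{Ro}.

\begin{lemma}\label{links}
There are at most $3b(3b+1)n$ linked pairs.
\end{lemma}
\begin{proof}
It suffices to show that each of the $3b+1$ families is involved in at most $3bn$ linked pairs.
Suppose that one is involved in more. Repeatedly discard units with at most one remaining link and
middle vertices with fewer than $3b$ remaining links. We are left with a nonempty family
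$\mathcal K$ of pairwise nonadjacent units and a set $B$ of middle vertices such that each
$K\in\mathcal K$ is linked to at least two vertices of $B$, and each $y\in B$ is linked to at least
$3b$ units of $\mathcal K$.

Fix a coloring of $G-B-\bigcup\mathcal K$. For $X\subseteq B$, call an extension of it to $X$
\emph{good} if it blocks no unit $K\in\mathcal K$ all of whose neighbors in $B$ lie in $X$. Let
$\nu(X)$ be the number of good extensions; thus $\nu(\emptyset)=1$. We show by induction on $|X|$
that
\begin{equation}\label{count}
\nu(X)\geq8\,\nu(X\setminus\{y\})\qquad\text{for all }y\in X.
\end{equation}
This gives $\nu(B)>0$. A good extension to $B$ extends to all units of $\mathcal K$, so $G$ is
colorable, a contradiction.

Each good extension to $X\setminus\{y\}$ leaves at least
$\sum_{K\in\mathcal K}e(y,K)-\eps(y)$ colors available at $y$. If a resulting coloring is not good,
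it blocks a unit $K\in\mathcal K$ that is adjacent to $y$ and has all its neighbors in $B$ inside
$X$. Fix such a unit $K$, let $s=|K|$, and let us count the resulting colorings that block it.

Suppose first that $y$ is not linked to $K$, so that $e(y,K)=s$. By Lemma~\ref{block}, a fixed
$u\in K$ must have exactly $s$ available colors before $y$ is colored, and $y$ must kill one of
them. So at most $e(y,K)\,\nu(X\setminus\{y\})$ of the colorings block $K$.

Now suppose that $y$ is linked to $K$, and let $z\in X$ be another vertex linked to $K$. We claim
that once $X\setminus\{y,z\}$ is colored, at most four choices of colors for $y$ and $z$ block $K$.
If $K=\{u\}$, then $u$ must have exactly two available colors, and each of $y$, $z$ must kill one.
If $s\geq3b$, then some $u'\in K$ is adjacent to neither $y$ nor $z$. Let $u\in K$ be a neighbor of
$y$. By Lemma~\ref{block}, the $s-1$ colors finally left at $u$ are determined by $u'$. The vertex
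$u$ must have exactly $e(u,\{y,z\})\leq2$ further available colors, and $y$ must kill one of these.
This leaves at most two choices for $y$, and likewise for $z$, proving the claim. By the induction
hypothesis, at most $4\,\nu(X\setminus\{y,z\})\leq\frac12\nu(X\setminus\{y\})$ of the colorings
block $K$.

Subtracting these bounds, we see that each unit linked to $y$ still contributes at least $\frac12$,
and every other unit contributes at least $0$. Hence
$\nu(X)\geq\bigl(\frac{3b}2-\eps(y)\bigr)\nu(X\setminus\{y\})$, which implies~\eqref{count}.
\end{proof}

Call a low vertex $u$ \emph{counted} if at least one of the following holds:
\begin{enumerate}[(C1)]
\item $|K_u|\geq0.9q$;
\item $u$ sends at least $q/100$ edges to heavy vertices;
\item $u$ has at least $q/100$ low neighbors outside its unit;
\item $u$ has at least $q/100$ middle neighbors linked to its unit;
\item $u\in P$, or $u$ has at least $q/100$ neighbors in $P$.
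\end{enumerate}

\begin{lemma}\label{half}
At least half of the vertices of every unit are counted.
\end{lemma}
\begin{proof}
Suppose that a unit $K$ contains a vertex that is not counted. Since (C2)--(C4) fail for this
vertex, more than $0.97q$ of its neighbors lie in $K$ or are middle vertices not linked to $K$. In
particular $|K|>1$, and so $|K|\geq3b$. Let $Q$ consist of $K$ and the middle vertices adjacent to
all of $K$. Then $|Q|>0.97q+1$, and $Q$ is a clique by Lemma~\ref{local}(b).

Choose $u\in K$ with $|K_u|$ maximum. Lemma~\ref{twin}(b) applies to every
$v\in Q\setminus(K_u\cup Y_u)$ with $\eps(v)<|K_u|$. The set $R$ that it provides contains $Q$, so
$j<(q+b)-0.97q\leq q/20$. Hence every such $v$ lies in $P$. In particular,
$K\setminus(K_u\cup Y_u)\subseteq P$.

If $|K_u|<b$, then at least $|K|-b-2\geq|K|/2$ vertices of $K$ lie in $P$. If $|K_u|\geq0.9q$, then
all but at most two vertices of $K$ satisfy (C1) or (C5). If $b\leq|K_u|<0.9q$, then
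$Q\setminus(K_u\cup Y_u)\subseteq P$. In this case $|Q\cap P|>0.07q-1$, and every vertex of $K$
satisfies (C5).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{strong}]
By Lemma~\ref{large}, at most $\Omega/25$ vertices satisfy (C1). The degrees of the heavy vertices
sum to at most $q\Omega/b+\Omega\leq2q\Omega/b$, so at most $200\,\Omega/b$ vertices satisfy (C2).
At most $600bn/q$ satisfy (C3), and by Lemma~\ref{links} at most $300b^2(3b+1)n/q$ satisfy (C4).
The vertices of $P$ have degree less than $2q$, so at most $201|P|$ vertices satisfy (C5). By
Lemma~\ref{cuts} and $b=10^5$, the total is at most $\Omega/10+10^{18}n/q$. Lemma~\ref{half} now
gives
\[
|A|\leq\Omega/5+2\cdot10^{18}\,n/q.
\]
Therefore
\[
\Phi(V)=\sum_{v\in V}(\sigma(v)-1)+\frac{Cn}q
\geq\Omega-\frac\Omega b-|A|+\frac{Cn}q\geq\frac\Omega2+\frac{Cn}{2q}.
\]
If some vertex is marked, then $\Omega\geq2T$. Otherwise $G$ is simple and has a vertex with
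$g(v)<b$. This vertex has degree greater than $q-b$, so $n\geq q/2$. In both cases $\Phi(V)\geq T$,
contrary to the choice of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $g=2T$ on $Z$ and $g=0$ elsewhere. Proposition~\ref{strong} gives
\[
\sum_{v\in V}(\deg(v)-|L(v)|)\geq\gamma n-2T|Z|\geq\gamma n-C|Z|.
\]
For the last statement of the theorem, take an uncolorable cover with all lists of size $q$, pass
to a critical induced subgraph, and use $Z=\emptyset$.
\end{proof}

\section{On DP-critical graphs}

\begin{proof}[Proof of Corollary~\ref{critical}]
Let $q=k-1$. In either case, $G$ is $(L,H)$-critical for a cover with all lists of size $q$. Indeed,
an ordinary list assignment defines a cover by matching equal colors along each edge. If
$\chi(G)\leq q$, apply Theorem~\ref{main} with $Z=\emptyset$. Otherwise $G$ is $k$-critical,
because all its proper subgraphs are $q$-colorable, and Theorem~\ref{KY} applies. The upper bounds
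on $d_\ell(k)$ and $d_{DP}(k)$ are given by Lemmas~\ref{hajos} and~\ref{sparser}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{brooks}]
Since $\frac{q-2}{2q+1}<\frac12\leq1-\frac Cq$, by Theorem~\ref{main} it is enough to show that
$\chi(G)\leq q$. Otherwise $G$ contains a $(q+1)$-critical graph $F\neq K_{q+1}$, say on $m$
vertices. Dirac~\cite{Di} proved that every such graph satisfies $2|E(F)|-qm\geq q-2$, and
Theorem~\ref{KY} gives $2|E(F)|-qm\geq(q-2)(m-q-1)/q$. Use the first bound if $m\leq2q+1$ and the
second otherwise. In both cases $F$ has average degree at least $q+\frac{q-2}{2q+1}$, a
contradiction.

For sharpness, take the graph $F_2$ from Lemma~\ref{hajos}. It has no $K_{q+1}$, is not
$q$-colorable, and has average degree $q+\frac{q-2}{2q+1}$. A subgraph that avoids $z$ or one of
the cliques $Q_i$ has maximum degree at most $q$. In a subgraph containing exactly $a$ vertices of
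some $Q_i$, where $0<a<q$, these vertices fall short of degree $q$ by at least $a(q-a)\geq q-1$ in
total, while $\deg(z)-q\leq q-2$. So only spanning subgraphs can have average degree above $q$,
and $\mad(F_2)=q+\frac{q-2}{2q+1}$.
\end{proof}

Two natural questions remain open: whether $d_\ell(k)=k-\frac2{k-1}$, and whether
$d_{DP}(k)=k-\frac{2+o(1)}k$. Optimizing the constants above would not settle either, since
Lemmas~\ref{large}--\ref{links} all rely on $C$ being large.

\section*{Appendix}

We prove Lemma~\ref{sparser}. Let $q=k-1\geq3$. Take a vertex $z$ and $q$ disjoint paths of the
form $v_1w_1v_2w_2\dots v_mw_m$. On each path, give the edges $v_iw_i$ multiplicity $q-1$, and join
$z$ to $v_1$ and $w_m$. Call this multigraph $M$. Every vertex other than $z$ has degree $q$.

We first show that $M$ is not DP-$q$-colorable. Use lists of size $q$, assign a different color of
$z$ to each path, and choose one \emph{special} color at every path vertex. Join all nonspecial
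colors of $v_i$ to all nonspecial colors of $w_i$, and join the special colors of $w_i$ and
$v_{i+1}$. Join the special colors of $v_1$ and $w_m$ to the color of $z$ assigned to their path.
If $z$ takes this color, then $v_1$ is nonspecial, $w_1$ is special, and so on. Finally $w_m$ is
special, which is a conflict.

On the other hand, $M-e$ is DP-$q$-colorable for every edge $e$. Consider a cover with lists of
size $q$. By Lemma~\ref{greedy}, every color of $z$ extends to the path incident with $e$. Each
other path forms, together with $z$, a cycle with unequal multiplicities. This cycle is
DP-degree-colorable by Theorem~\ref{BKP}, so at most one color of $z$ fails to extend to the path.
Hence some color of $z$ extends to all $q$ paths.

Now make $M$ into a simple graph $G$. Keep one edge of each parallel class. Replace each other edge
$xy$ by a new copy of $K_q$ with one vertex joined to $x$ and the remaining $q-1$ vertices joined
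to $y$. For lists of size $q$, Lemma~\ref{block} shows that the pairs of colors of $x$ and $y$ that
block this clique form a matching. Any perfect matching arises in this way: use it to identify
$L(x)$ with $L(y)$, give the clique copies of this list, and match equal colors. If an edge
incident with the clique is deleted, then no pair blocks it, by Lemma~\ref{greedy}.

It follows that $G$ is not DP-$q$-colorable, while $G-e$ is DP-$q$-colorable for every edge $e$.
Since $G$ has no isolated vertices and has a vertex of degree $q$, it is DP-$k$-critical. With
$p=qm$, we have
\[
|V(G)|=1+p\,(q^2-2q+2)\qquad\text{and}\qquad2|E(G)|-q|V(G)|=q+p\,(q-2)^2.
\]
As $m\to\infty$, the average degree tends to
$q+\frac{(q-2)^2}{q^2-2q+2}=k-1+\frac{(k-3)^2}{k^2-4k+5}$. This is less than
$k-1+\frac{k-3}{k-1}$, because $(k-3)(k-1)<k^2-4k+5$.\qed

\begin{thebibliography}{99}

\bibitem{BK} A.~A. Bencz\'ur and D.~R. Karger, Approximating $s$--$t$ minimum cuts in
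$\tilde O(n^2)$ time, \emph{Proc. 28th ACM Symposium on Theory of Computing} (1996), 47--55.

\bibitem{BKP} A. Bernshteyn, A. Kostochka, and S. Pron, On DP-coloring of graphs and multigraphs,
\emph{Sibirsk. Mat. Zh.} 58 (2017), 36--47; arXiv:1609.00763.

\bibitem{Bor} O.~V. Borodin, Criterion of chromaticity of a degree prescription,
\emph{Abstracts of IV All-Union Conf. on Theoretical Cybernetics} (1977), 127--128.

\bibitem{Br} P. Bradshaw, Density of list- and correspondence-critical graphs, arXiv:2608.06757.

\bibitem{BCKX1} P. Bradshaw, I. Choi, A. Kostochka, and J. Xu, A lower bound on the number of edges
in DP-critical graphs, arXiv:2409.00937.

\bibitem{BCKX2} P. Bradshaw, I. Choi, A. Kostochka, and J. Xu, A lower bound on the number of edges
in DP-critical graphs. II. Four colors, arXiv:2410.01191.

\bibitem{CR} D.~W. Cranston and L. Rabern, Edge lower bounds for list critical graphs, via
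discharging, arXiv:1602.02589.

\bibitem{Di} G.~A. Dirac, A theorem of R.~L. Brooks and a conjecture of H.~Hadwiger,
\emph{Proc. London Math. Soc.} (3) 7 (1957), 161--195.

\bibitem{DP} Z. Dvo\v r\'ak and L. Postle, Correspondence coloring and its application to
list-coloring planar graphs without cycles of lengths 4 to 8, \emph{J. Combin. Theory Ser. B} 129
(2018), 38--54.

\bibitem{ERT} P. Erd\H os, A.~L. Rubin, and H. Taylor, Choosability in graphs,
\emph{Congr. Numer.} 26 (1980), 125--157.

\bibitem{Ga} T. Gallai, Kritische Graphen I, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 8 (1963),
165--192.

\bibitem{KR} H. Kierstead and L. Rabern, Improved lower bounds on the number of edges in list
critical and online list critical graphs, arXiv:1406.7355.

\bibitem{KO} S.-J. Kim and K. Ozeki, A note on a Brooks' type theorem for DP-coloring,
arXiv:1709.09807.

\bibitem{KS} A. Kostochka and M. Stiebitz, A new lower bound on the number of edges in
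colour-critical graphs and hypergraphs, \emph{J. Combin. Theory Ser. B} 87 (2003), 374--402.

\bibitem{KY} A. Kostochka and M. Yancey, Ore's conjecture on color-critical graphs is almost true,
\emph{J. Combin. Theory Ser. B} 109 (2014), 73--101.

\bibitem{Ra} L. Rabern, A better lower bound on average degree of $k$-list-critical graphs,
arXiv:1608.06989.

\bibitem{Ro} M. Rosenfeld, Another approach to non-repetitive colorings of graphs of bounded
degree, \emph{Electron. J. Combin.} 27 (2020), P3.43.

\end{thebibliography}
\end{document}
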